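# A short proof of global well-posedness in critical spaces for the compressible Oldroyd-B model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zi proved that the compressible Oldroyd-B system on $\mathbb R^d$, $d\ge2$, has a unique global solution for small data in critical Besov spaces, for every coupling constant $\omega\in(0,1)$. We give a short proof. After a purely damped part is removed from the stress, one Lyapunov functional, built from two energy identities, controls all frequencies. No Helmholtz decomposition or effective velocity is needed. We also prove existence and uniqueness directly, so the paper relies only on textbook facts.

## 1. Introduction

### 1.1. The theorem

Let $d\ge 2$, $\mathrm{Re},\mathrm{We}>0$ and $\omega\in(0,1)$. The density $1+a>0$, the velocity $u$ and the elastic stress $\tau$ satisfy

$$
\begin{aligned}
&\partial_ta+\operatorname{div}u+\operatorname{div}(au)=0,\\
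&\partial_tu+u\cdot\nabla u+\nabla a=\frac{1-I(a)}{\mathrm{Re}}\Big((1-\omega)(\Delta+\nabla\operatorname{div})u+\operatorname{div}\tau\Big)+K(a)\nabla a,\\
&\partial_t\tau+u\cdot\nabla\tau+Q(\tau,\nabla u)+\frac1{\mathrm{We}}\tau=\frac{2\omega}{\mathrm{We}}Du .
\end{aligned}\tag{1}
$$

Here $Du$ and $\Omega u$ are the symmetric and antisymmetric parts of $\nabla u$, and

$$
I(a)=\frac a{1+a},\qquad K(a)=\frac{a-p'(\mathrm{Re}(1+a))+p'(\mathrm{Re})}{1+a},
$$
$$
Q(\tau,\nabla u)=\tau\,\Omega u-\Omega u\,\tau-\alpha(Du\,\tau+\tau\,Du),
$$

with a smooth pressure law $p$ and $\alpha\in[-1,1]$. We use only that $Q$ is bilinear and that $K$ is smooth on $(-1,\infty)$ with $K(0)=0$.

We do not assume that $\tau$ is symmetric. Our conventions are $(\nabla u)_{il}=\partial_lu_i$ and $(\operatorname{div}\tau)_i=\sum_l\partial_l\tau_{il}$. The opposite conventions amount to transposing $\tau$ and changing $Q$.

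Put $s=d/2$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(\mathbb R^d)$. Let $w_j=\dot\Delta_jw$ be the homogeneous dyadic blocks, with spectrum in $\{\frac34 2^j\le|\xi|\le\frac83 2^j\}$. The space $B^r=\dot B^r_{2,1}$ consists of the $w\in\mathcal S_h'$ with

$$\|w\|_r:=\sum_{j\in\mathbb Z}2^{jr}\|w_j\|<\infty .$$

As usual, $w\in\mathcal S'_h$ means that the low-frequency cut-offs $\dot S_jw$ tend to $0$ in $L^\infty$ as $j\to-\infty$.

For a triple $U=(a,u,\tau)$ and $\lambda>0$, set

$$
N_\lambda(U)=(1+\lambda)\|a\|+\|u\|+\lambda\|\tau\|,\qquad
\Gamma_\lambda(U)=\min(\lambda,\lambda^2)\|a\|+\lambda^2\|u\|+\lambda\|\tau\|.
$$

The data space is $\mathcal X=(B^{s-1}\cap B^s)\times B^{s-1}\times B^s$, with norm $\|U\|_{\mathcal X}=\sum_j2^{j(s-1)}N_{2^j}(U_j)$. The solution space $\mathcal E_T$ consists of the $U\in C([0,T];\mathcal X)$ with

$$
\|U\|_{\mathcal E_T}:=\sum_j2^{j(s-1)}\Big(\sup_{[0,T]}N_{2^j}(U_j)+\int_0^T\Gamma_{2^j}(U_j)\,dt\Big)<\infty .
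$$

For $T=\infty$ the interval is $[0,\infty)$. In the hybrid Chemin–Lerner notation of [Zi], this is the space $\mathcal E^{d/2}_T$:

$$
a\in\widetilde C_T(\dot B^{s-1,s}_{2,1})\cap L^1_T(\dot B^{s+1,s}_{2,1}),\quad
u\in\widetilde C_T(\dot B^{s-1}_{2,1})\cap L^1_T(\dot B^{s+1}_{2,1}),\quad
\tau\in\widetilde C_T(\dot B^{s}_{2,1})\cap L^1_T(\dot B^{s}_{2,1}).
$$

**Theorem** ([Zi, Theorem 1.1]). *There are $c,M>0$, depending only on $d$ and the coefficients of (1), with the following property. If $U_0=(a_0,u_0,\tau_0)\in\mathcal X$ and $\|U_0\|_{\mathcal X}\le c$, then (1) has a unique global solution $U\in\mathcal E_\infty$ with $U(0)=U_0$, and*

$$\|U\|_{\mathcal E_\infty}\le M\|U_0\|_{\mathcal X}.$$

### 1.2. Previous work

The critical framework for compressible fluids is due to Danchin [D1]. Fang and Zi [FZ] proved local well-posedness for (1), and proved the theorem for small $\omega$.

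Zi [Zi] removed the restriction on $\omega$. That proof applies the Helmholtz decomposition to $u$ and $\operatorname{div}\tau$, and treats low, intermediate and high frequencies separately. It uses six Lyapunov functionals assembled from thirteen energy identities, and takes local existence and uniqueness from [FZ].

Later work concerns related models.

- Zhai and Chen [ZC] treat (1) without the damping term; see also Pan, Xu and Zhu [PXZ] on compressible viscoelastic flows. The proof in [ZC] uses the Helmholtz decomposition, separate low- and high-frequency arguments, and Haspot's effective velocity [Ha]. It assumes that the low frequencies of $\tau_0$ lie in $B^{s-1}$, which is stronger than the hypothesis above.
- A simplified proof for the incompressible model with non-small coupling is given in [O].

I know of no earlier simplification of the proof of the theorem above.

### 1.3. What is new

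The theorem is Zi's; the contribution here is the proof.

The natural energy of the linearized system measures $a$, $u$ and $\tau$ at the same regularity. It cannot be applied directly, because $\tau_0$ need not belong to $B^{s-1}$. We therefore split the stress in two. The part generated by $Du$ starts from zero, so the natural energy does apply to it. The remainder solves a damped transport equation, and its divergence is an integrable force.

Once the natural energy is available, a large multiple of it absorbs the error terms in a single cross-term identity, at every frequency and for every $\omega$. This gives one functional with one large constant.

Sections 2 and 3.1 replace the whole argument of [Zi]. Sections 3.2 and 4 replace its appeal to [FZ]. The uniqueness proof is an $L^2$ estimate for the difference of two flows. It is the same in all dimensions, including the endpoint case $d=2$.

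Several ingredients are borrowed. Cross terms such as $(u,\nabla a)$ go back to Matsumura and Nishida [MN], and their use on dyadic blocks to [D1]. Our functional $H$ is a relative of the high-frequency functionals of [D1, Zi]. The combination $\nabla a-\operatorname{div}\tau$ is central in [ZC]. Lagrangian uniqueness proofs appear in [Ho, D2], and integrating the momentum equation in time is in the spirit of one-dimensional viscoelasticity [Pe].

### 1.4. Standard tools

We use the following facts from [BCD, Chapter 2]; see in particular Theorems 2.47, 2.52 and 2.61, and Lemma 2.100 with the remarks following it.

First, $\|\nabla w\|_r\approx\|w\|_{r+1}$, $B^s\hookrightarrow C_0(\mathbb R^d)$ and $B^{s-1}\hookrightarrow L^d\cap\dot H^{s-1}$. Next, for $-s<r\le s$,

$$
\|vw\|_r\lesssim\|v\|_s\|w\|_r,\qquad
\sum_j2^{jr}\big\|[v\cdot\nabla,\dot\Delta_j]w\big\|\lesssim\|\nabla v\|_{s}\|w\|_r. \tag{2}
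$$

Since $d\ge2$, both $r=s-1$ and $r=s$ are allowed. Finally,

$$
\|I(a)\|_s+\|K(a)\|_s\lesssim\|a\|_s\qquad\text{if }\|a\|_{L^\infty}\le\tfrac12. \tag{3}
$$

Let $Lu=-\operatorname{div}Du=-\frac12(\Delta+\nabla\operatorname{div})u$. Integration by parts gives

$$
2\|Du\|^2=\|\nabla u\|^2+\|\operatorname{div}u\|^2,\qquad (Lu,u)=\|Du\|^2,\qquad (Lu,\nabla a)=-(\nabla\operatorname{div}u,\nabla a). \tag{4}
$$

## 2. The linear estimate

Set

$$\sigma=\frac{\tau}{\mathrm{Re}},\qquad \mu=\frac{2(1-\omega)}{\mathrm{Re}},\qquad\gamma=\frac1{\mathrm{We}},\qquad k=\sqrt{\frac{2\omega}{\mathrm{Re}\,\mathrm{We}}}.$$

From now on $U=(a,u,\sigma)$. System (1) becomes

$$\partial_tU+u\cdot\nabla U+\mathcal LU=\mathcal N(U),\tag{5}$$

where

$$
\mathcal LU=\begin{pmatrix}\operatorname{div}u\\ \mu Lu+\nabla a-\operatorname{div}\sigma\\ \gamma\sigma-k^2Du\end{pmatrix},\qquad
\mathcal N(U)=\begin{pmatrix}-a\operatorname{div}u\\ I(a)(\mu Lu-\operatorname{div}\sigma)+K(a)\nabla a\\ -Q(\sigma,\nabla u)\end{pmatrix}.
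$$

Fix $\lambda>0$ and $T<\infty$. Let $\Pi$ be the Fourier projector onto a measurable subset of $\{\frac34\lambda\le|\xi|\le\frac83\lambda\}$ that is symmetric about the origin. Thus $\|\nabla w\|\approx\lambda\|w\|$ on $\Pi L^2$. For a vector field $v\in C([0,T];W^{1,\infty})$, put

$$\mathcal Dw=\partial_tw+\Pi(v\cdot\nabla w),\qquad V(t)=\|\nabla v(t)\|_{L^\infty}.$$

**Lemma.** *There are $\varepsilon_0,C>0$, depending only on $d,\mu,\gamma,k$, such that the following holds. If $\int_0^TV\le\varepsilon_0$ and $U\in C^1([0,T];\Pi L^2)$ solves $\mathcal DU+\mathcal LU=\Phi=(f,g,h)$, then*

$$
\sup_{[0,T]}N_\lambda(U)+\int_0^T\Gamma_\lambda(U)\le C\Big(N_\lambda(U(0))+\int_0^TN_\lambda(\Phi)\Big).
$$

**Proof.** For $w,\tilde w\in C^1([0,T];\Pi L^2)$ we have

$$
\frac d{dt}(w,\tilde w)=(\mathcal Dw,\tilde w)+(w,\mathcal D\tilde w)+\int(\operatorname{div}v)\,w\cdot\tilde w\,dx,\qquad
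\|[\partial_i,\mathcal D]w\|\lesssim V\lambda\|w\|. \tag{6}
$$

We also use the following fact for $y,\psi\ge0$ with $y^2\in C^1$, and a constant $\beta\ge 0$:

$$
\tfrac12(y^2)'+\beta y^2\le\psi y\quad\Longrightarrow\quad \sup y+\beta\int_0^Ty\le2\Big(y(0)+\int_0^T\psi\Big). \tag{7}
$$

To prove it, divide by $\sqrt{y^2+\epsilon}$, integrate, and let $\epsilon\to0$.

*Step 1: splitting the stress.* Define $\theta$ by the following linear ODE in $\Pi L^2$:

$$\mathcal D\theta+\gamma\theta=kDu,\qquad\theta(0)=0. \tag{8}$$

The matrix $\theta$ is symmetric, because $\theta^\top$ solves the same ODE. The remainder $\zeta=\sigma-k\theta$ satisfies

$$\mathcal D\zeta+\gamma\zeta=h,\qquad\zeta(0)=\sigma(0).$$

Put

$$
S=\sup_{[0,T]}\big(N_\lambda(U)+(1+\lambda)\|\theta\|\big)<\infty,\qquad
\mathcal R=N_\lambda(U(0))+\int_0^T\big(N_\lambda(\Phi)+SV\big).
$$

It suffices to prove

$$S+\int_0^T\Gamma_\lambda(U)\lesssim\mathcal R, \tag{9}$$

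since the term $S\int_0^T V$ can then be absorbed on the left for small $\varepsilon_0$.

Applying (6) and (7) to $y=\lambda\|\zeta\|\lesssim S$ gives

$$\lambda\sup\|\zeta\|+\lambda\int_0^T\|\zeta\|\lesssim\mathcal R. \tag{10}$$

Hence $r:=N_\lambda(\Phi)+SV+\lambda\|\zeta\|$ satisfies $\int_0^Tr\lesssim\mathcal R$.

*Step 2: one functional for all frequencies.* Let

$$b=\nabla a,\qquad z=\operatorname{div}\theta,\qquad q=b-kz.$$

Write $\doteq$ for equality up to a function whose $L^2$ norm is $\lesssim r$. The equations for $a$, $u$ and $\theta$, together with the commutator bound in (6), give

$$
\begin{aligned}
\mathcal Da+\operatorname{div}u&\doteq0,&\qquad \mathcal Du+\mu Lu+q&\doteq0,\\
\mathcal Db+\nabla\operatorname{div}u&\doteq0,&\qquad \mathcal Dz+\gamma z+kLu&\doteq0 .
\end{aligned}\tag{11}
$$

Set $n=\|(a,u,\theta,b,z)\|$. Since $n\lesssim S$, the terms containing $\operatorname{div}v$ that arise from (6) below are $O(rn)$. Define

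$$
E=\tfrac12\big(\|a\|^2+\|u\|^2+\|\theta\|^2\big),\qquad
H=\tfrac\mu2\big(\|b\|^2+\|z\|^2\big)+(u,q).
$$

We have $(b,u)=-(a,\operatorname{div}u)$, and the symmetry of $\theta$ gives $(z,u)=-(\theta,Du)$. So the coupling terms cancel in $E'$:

$$E'+\mu\|Du\|^2+\gamma\|\theta\|^2=O(rn). \tag{12}$$

Next, (4) and (11) give

$$
\begin{aligned}
\frac\mu2\frac d{dt}\big(\|b\|^2+\|z\|^2\big)&=\mu(Lu,q)-\mu\gamma\|z\|^2+O(rn),\\
\frac d{dt}(u,q)&=-\mu(Lu,q)-\|q\|^2+\big(u,\,-\nabla\operatorname{div}u+k^2Lu+k\gamma z\big)+O(rn).
\end{aligned}
$$

The terms $\mu(Lu,q)$ cancel in the sum:

$$
H'+\mu\gamma\|z\|^2+\|q\|^2=\|\operatorname{div}u\|^2+k^2\|Du\|^2-k\gamma(Du,\theta)+O(rn). \tag{13}
$$

By (4), the three explicit terms on the right of (13) are bounded by a constant times the dissipation $\mu\|Du\|^2+\gamma\|\theta\|^2$ in (12). Moreover,

$$|(u,q)|\le\tfrac\mu4\big(\|b\|^2+\|z\|^2\big)+C\|u\|^2,\qquad \|b\|\le\|q\|+k\|z\|.$$

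Therefore, for a large constant $A=A(\mu,\gamma,k)$, the functional $y^2:=AE+H$ satisfies $y\approx n$ and

$$(y^2)'+c_1\big(\|b\|^2+\|\nabla u\|^2+\|\theta\|^2+\|z\|^2\big)\le Cry$$

for some $c_1>0$.

Since $\|b\|\approx\lambda\|a\|$ and $\|\nabla u\|\approx\lambda\|u\|$, the bracket is $\gtrsim\min(1,\lambda^2)y^2$. Since $\theta(0)=0$, we have $y(0)\lesssim N_\lambda(U(0))$. Thus (7) yields

$$\sup n+\min(1,\lambda^2)\int_0^Tn\lesssim\mathcal R. \tag{14}$$

*Step 3: smoothing of $u$ and damping of $\theta$.* We claim that

$$\lambda^2\int_0^T\|u\|\lesssim\mathcal R. \tag{15}$$

For $\lambda\le1$ this is contained in (14). For $\lambda>1$, (14) gives $\int_0^T\|q\|\lesssim\mathcal R$. The equation for $u$ in (11) gives

$$\tfrac12\tfrac d{dt}\|u\|^2+c_2\lambda^2\|u\|^2\le C(\|q\|+r)\|u\|$$

for some $c_2>0$, so (15) follows from (7).

Finally, apply (6) and (7) to $\lambda\|\theta\|$. By (8) and (15),

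$$\lambda\sup\|\theta\|+\lambda\int_0^T\|\theta\|\lesssim\int_0^T\big(\lambda^2\|u\|+SV\big)\lesssim\mathcal R. \tag{16}$$

Now $\sigma=\zeta+k\theta$ and $n\gtrsim(1+\lambda)\|a\|+\|u\|+\|\theta\|$. Also $\min(\lambda,\lambda^2)\le(1+\lambda)\min(1,\lambda^2)$. Hence (10) and (14)–(16) give (9). ∎

## 3. Existence

### 3.1. The global bound

For every triple $U$ we have $\lambda^2\|U\|^2\le N_\lambda(U)\Gamma_\lambda(U)$. The Cauchy–Schwarz inequality in $j$ therefore gives

$$\int_0^T\|U\|_s^2\,dt\le\|U\|_{\mathcal E_T}^2. \tag{17}$$

If $\|a\|_{L^\infty}\le\frac12$, then (2) and (3) give

$$
\begin{aligned}
\|a\operatorname{div}u\|_r&\lesssim\|a\|_r\|u\|_{s+1}\qquad(r=s-1,\ s),\\
\|I(a)(\mu Lu-\operatorname{div}\sigma)+K(a)\nabla a\|_{s-1}&\lesssim\|a\|_s\big(\|u\|_{s+1}+\|\sigma\|_s+\|a\|_s\big),\\
\|Q(\sigma,\nabla u)\|_s&\lesssim\|\sigma\|_s\|u\|_{s+1}.
\end{aligned}
$$

Consequently

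$$\|\mathcal N(U)\|_{\mathcal X}\lesssim\|u\|_{s+1}\|U\|_{\mathcal X}+\|U\|_s^2. \tag{18}$$

For an integer $n\ge2$, let $J_n$ be the Fourier projector onto $\{1/n\le|\xi|\le n\}$. Consider the Friedrichs approximation

$$\partial_tU+J_n(u\cdot\nabla U)+\mathcal LU=J_n\mathcal N(U),\qquad U(0)=J_nU_0. \tag{19}$$

This is an ODE in the open subset $\{\|a\|_{L^\infty}<\frac12\}$ of $J_nL^2$, and its vector field is Lipschitz on bounded subsets. For small $\|U_0\|_{\mathcal X}$, let $U=U^n$ be its maximal solution. Only finitely many blocks $U_j$ are nonzero. So $e(T)=\|U\|_{\mathcal E_T}$ is continuous, and $e(0)\le\|U_0\|_{\mathcal X}$.

Choose $\delta>0$, independent of $n$, such that $e(T)\le\delta$ implies

$$\sup_{[0,T]}\|a\|_{L^\infty}\le\tfrac14,\qquad\int_0^T\|\nabla u\|_{L^\infty}\le\varepsilon_0.$$

Suppose $e(T)\le\delta$. Take $v=u$ and $\lambda=2^j$, and let $\Pi$ project onto the intersection of $\{1/n\le|\xi|\le n\}$ with the $j$-th dyadic annulus. Then $\dot\Delta_jJ_n=\Pi\dot\Delta_j$, so

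$$\mathcal DU_j+\mathcal LU_j=\Pi\big(\dot\Delta_j\mathcal N(U)+[u\cdot\nabla,\dot\Delta_j]U\big).$$

Apply the Lemma, multiply by $2^{j(s-1)}$ and sum over $j$. By (2), (18) and (17),

$$
e(T)\le C\|U_0\|_{\mathcal X}+C\int_0^T\big(\|u\|_{s+1}\|U\|_{\mathcal X}+\|U\|_s^2\big)\,dt
\le C_1\big(\|U_0\|_{\mathcal X}+e(T)^2\big),
$$

where $C_1\ge1$ is independent of $n$ and $T$.

Decrease $\delta$ so that $C_1\delta\le\frac12$, and assume $\|U_0\|_{\mathcal X}\le\delta/(4C_1)$. Then $e(T)\le\delta$ implies $e(T)\le2C_1\|U_0\|_{\mathcal X}\le\delta/2$. By continuity, this bound holds throughout the lifespan. The solution thus stays bounded in $J_nL^2$ with $\|a\|_{L^\infty}\le\frac14$. Hence it is global, and

$$\|U^n\|_{\mathcal E_\infty}\le2C_1\|U_0\|_{\mathcal X}. \tag{20}$$

### 3.2. Passage to the limit

Let $\mathcal G^n=\mathcal N(U^n)-u^n\cdot\nabla U^n$. By (2) and (3),

$$\|\mathcal G^n\|_{s-1}\lesssim\|U^n\|_s^2+\|a^n\|_s\|u^n\|_{s+1}.$$

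So $\mathcal G^n$ is bounded in $L^1(0,\infty;B^{s-1})$. By (19), for each finite $T$,

$$\partial_ta^n,\quad\partial_tu^n,\quad(\partial_t+\gamma)\sigma^n\quad\text{are bounded in }L^1(0,T;B^{s-1})\subset L^1(0,T;L^d). \tag{21}$$

*Compactness.* For each ball $\mathsf B$, (20) and (21) bound $U^n$ in $W^{1,1}((0,T)\times\mathsf B)$. By Rellich's theorem and a diagonal argument, a subsequence converges to some $U$ in $L^1((0,T)\times\mathsf B)$ for all $T$ and $\mathsf B$. The limit satisfies $|a|\le\frac14$.

The sequence $U^n$ is bounded in $L^1(0,T;L^\infty)$, and $u^n$ is bounded in $L^1(0,T;H^2(\mathsf B))$. Interpolation and (20) therefore give:

- $U^n,\ \nabla u^n,\ I(a^n),\ K(a^n)$ converge strongly in $L^1(0,T;L^2(\mathsf B))$;
- $U^n,\ \nabla a^n,\ \nabla\sigma^n,\ I(a^n),\ \nabla I(a^n)$ are bounded, and hence converge weakly-$*$, in $L^\infty(0,T;L^2(\mathsf B))$.

Write $I(a)Lu=-\operatorname{div}(I(a)Du)+Du\,\nabla I(a)$. Then every term of $\mathcal G^n$ is a product of one factor from each list, or a derivative of such a product. So $\mathcal G^n\to\mathcal N(U)-u\cdot\nabla U$ against test functions in $C_c^\infty([0,\infty)\times\mathbb R^d)$.

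The projector disappears in the limit. Indeed, for $\varphi\in C_c^\infty(\mathbb R^d)\subset\dot H^{1-s}$,

$$\int_0^\infty\big|\big((1-J_n)\mathcal G^n,\varphi\big)\big|\,dt\lesssim\|(1-J_n)\varphi\|_{\dot H^{1-s}}\to0.$$

Since $J_nU_0\to U_0$ in $\mathcal X$, the limit $U$ is a distributional solution of (5) with data $U_0$.

*Regularity of the limit.* Along a further subsequence, $U^n(t)\to U(t)$ in $L^1_{\rm loc}$ for almost every $t$. The convergence also holds in $\mathcal S'$, because $U^n(t)$ is bounded in $L^d+L^\infty$. By Fatou's lemma, $U$ satisfies the bound (20), with essential suprema in time.

By (20) and (21), the functions $a(t)$, $u(t)$ and $\sigma(t)-e^{-\gamma t}\sigma_0$ lie in $L^d\subset\mathcal S'_h$. Hence $U(t)\in\mathcal X$ for almost every $t$.

The argument for (21) now applies to $U$ and gives $\partial_tU_j\in L^1(0,T;L^2)$. Thus each block is continuous in time, with $U_j(0)=\dot\Delta_jU_0$. By (20), the series $\sum_jU_j$ converges in $\mathcal X$ uniformly in time. Therefore $U\in\mathcal E_\infty$, and it satisfies the bound in the Theorem.

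## 4. Uniqueness

Let $U_1,U_2\in\mathcal E_T$ be two solutions with the same data. In this section subscripts label the solutions, and no smallness is assumed. It suffices to show that they agree on a short time interval: by continuity in time, the argument can then be restarted at the end of any interval on which they agree.

For each solution, $a,\sigma\in C([0,T];C_0)$, so $\rho=1+a$ is bounded above and away from zero. Moreover,

$$u\in L^2_TL^\infty,\qquad\nabla u\in L^1_TC_0,\qquad\nabla U\in L^2_TL^d,\qquad \nabla^2u\in L^1_TL^d,\qquad \partial_tU\in L^1_TL^1_{\rm loc}. \tag{22}$$

Put

$$m=1+\|\nabla u_1\|_{L^\infty}+\|\nabla u_2\|_{L^\infty},\qquad\eta=\int_0^Tm\,dt\ \ge T.$$

We make $\eta$ small by decreasing $T$. The constants below may depend on the two solutions, but stay bounded as $T$ decreases.

*Step 1: Lagrangian form.* The momentum equation reads

$$\rho(\partial_tu+u\cdot\nabla u)=\operatorname{div}\mathbb T,\qquad\mathbb T=\mu Du+\sigma-P(a)\,\mathrm{Id},\qquad P'(a)=(1+a)(1-K(a)).$$

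Let $X$ be the flow of $u$ and let $F=\nabla X$. Each $X(t,\cdot)$ is a $C^1$ diffeomorphism. We have $\partial_tF=(\nabla u\circ X)F$, so $|F-\mathrm{Id}|\le2\eta\le\frac12$ in operator norm.

By (22) and mollification, the chain rule $\partial_t(U\circ X)=(\partial_tU+u\cdot\nabla U)\circ X$ holds. In particular, $(\rho\circ X)\det F=\rho_0$. Changing variables against a test function gives the Piola identity

$$\det F\,(\operatorname{div}\mathbb T)\circ X=\operatorname{div}\big(\det F\,(\mathbb T\circ X)F^{-\top}\big).$$

Integrating the momentum equation in time therefore yields

$$\rho_0(\partial_tX-u_0)=\operatorname{div}W,\qquad W(t)=\int_0^t\det F\,(\mathbb T\circ X)F^{-\top}dt'. \tag{23}$$

Let $Z=(F,\,a\circ X,\,\sigma\circ X,\,W)$. The material derivatives of $a$ and $\sigma$, and the tensor $\mathbb T$, are affine in $\nabla u$. Since $\nabla u\circ X=(\partial_tF)F^{-1}$, we obtain a pointwise ODE

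$$\partial_tZ=\mathcal B(Z)\,\partial_tF+\mathcal C(Z). \tag{24}$$

The functions $\mathcal B$ and $\mathcal C$ are the same for both solutions. They are smooth on a fixed compact convex set containing the values of $Z_1$ and $Z_2$. In particular, $|\partial_tZ_i|\lesssim m$.

The $W$-component of $\mathcal B(Z)$ is the linear map $\mathcal A(F)$ on matrices given by

$$\mathcal A(F)G:G'=\mu\det F\ \operatorname{sym}(GF^{-1}):\operatorname{sym}(G'F^{-1}).$$

It is symmetric, and $\mathcal A(F)G:G=\mu|\operatorname{sym}G|^2+O(\eta|G|^2)$.

*Step 2: the flows control the other unknowns.* Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_*$ be the inner product and norm of $L^2(e^{-|x|}dx)$. All bounded functions belong to this space. Set

$$Y=X_1-X_2,\qquad\ell=\sup_{[0,T]}\|\nabla Y\|_*<\infty,\qquad R=Z_1-Z_2-\mathcal B(Z_1)\nabla Y.$$

Then $Y(0)=0$ and $R(0)=0$. By (24),

$$\partial_tR=\big(\mathcal B(Z_1)-\mathcal B(Z_2)\big)\partial_tF_2+\mathcal C(Z_1)-\mathcal C(Z_2)-\partial_t[\mathcal B(Z_1)]\,\nabla Y.$$

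Thus $|\partial_tR|\lesssim m(|R|+|\nabla Y|)$, and Gronwall's inequality gives

$$\sup_{[0,T]}\|R\|_*\le\int_0^T\|\partial_tR\|_*\,dt\lesssim\eta\ell. \tag{25}$$

*Step 3: the energy estimate.* Write $\mathcal A=\mathcal A(F_1)$, and let $R_W$ be the $W$-component of $R$. Subtracting the two equations (23) gives

$$\rho_0\partial_tY=\operatorname{div}\Sigma,\qquad\Sigma=\mathcal A\nabla Y+R_W,\qquad\|\Sigma\|_*\lesssim\ell.$$

For almost every $t$, we have $\Sigma(t)\in L^\infty$ and $\partial_tY(t)\in W^{1,\infty}$. We may therefore test with $e^{-|x|}\partial_tY\in W^{1,1}$. With $\underline\rho=\inf\rho_0>0$, this gives

$$
\underline\rho\,\|\partial_tY\|_*^2+\langle\Sigma,\partial_t\nabla Y\rangle\le\|\Sigma\|_*\|\partial_tY\|_*\le\tfrac12\underline\rho\,\|\partial_tY\|_*^2+C\ell^2. \tag{26}
$$

Integrate the second term by parts in time. The symmetry of $\mathcal A$, the bound $|\partial_t\mathcal A|\lesssim m$ and (25) give

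$$
\begin{aligned}
\int_0^t\langle\Sigma,\partial_t\nabla Y\rangle
&=\big\langle\tfrac12\mathcal A\nabla Y+R_W,\nabla Y\big\rangle(t)-\int_0^t\big\langle\tfrac12(\partial_t\mathcal A)\nabla Y+\partial_tR_W,\nabla Y\big\rangle\\
&\ge\tfrac\mu2\|DY(t)\|_*^2-C\eta\ell^2 .
\end{aligned}
$$

Since $T\le\eta$, integrating (26) yields

$$\int_0^t\|\partial_tY\|_*^2+\|DY(t)\|_*^2\lesssim\eta\ell^2\qquad(0\le t\le T).$$

It follows that $\|Y(t)\|_*^2\le T\int_0^t\|\partial_tY\|_*^2\lesssim\eta\ell^2$.

The first identity in (4), applied to $e^{-|x|/2}Y\in H^1$, gives $\|\nabla Y\|_*\lesssim\|DY\|_*+\|Y\|_*$. Hence

$$\ell^2\le C\eta\,\ell^2.$$

For small $T$ this forces $\ell=0$. Then $Y=0$, and $R=0$ by (25). So $X_1=X_2$ and $Z_1=Z_2$, which gives $U_1=U_2$ on $[0,T]$. This completes the proof of the Theorem. ∎
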